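\documentclass[10pt,a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sh}{\mathord}{mcy}{"58}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\F_q}
\newcommand{\Fqa}{\F_{q^a}}
\newcommand{\Pqa}{\mathbf{P}_q(a)}
\newcommand{\Hun}{\mathrm{H}^1}
\newcommand{\G}{\mathrm{G}}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\Pic}{\operatorname{Pic}}
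\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}

\title{Abelian surfaces over $\Fq(t)$ with large Tate--Shafarevich groups:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S_a$ be the Jacobian of the curve $y^2=(x^3+t^{q^a}-t)^2-4$ over $\Fq(t)$. In characteristic $p\geq 7$, Azon proved that $\Sh(S_a)$ is finite, of order $H(S_a)^{1+O(1/a)}$, where $H$ is the exponential height. We give a short proof of this theorem, valid for $p\geq 5$ and with explicit constants. A point count expresses the central value of $L(S_a,T)$ through cyclotomic integers congruent to $1$ modulo $1-\zeta_p$. This congruence yields the finiteness of $\Sh(S_a)$, a lower bound on the height, and a lower bound on each of these integers. It then suffices to show that Kloosterman sums do not concentrate near a point, which follows from Katz's estimate by summing one power series.
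\end{abstract}

\section{Introduction}

Let $\Fq$ be a finite field of characteristic $p\geq 5$ and put $\K:=\Fq(t)$. The Tate--Shafarevich group $\Sh(A)$ of an abelian variety $A/\K$ classifies the $A$-torsors having a point over every completion of $\K$. It is expected to be finite, and one would like to compare its order with the exponential height $H(A)$. Upper bounds for elliptic curves were found by Goldfeld and Szpiro \cite{GS} and by Rajan \cite{Rajan}. In arbitrary dimension one has the following.

\begin{theorem}[Hindry--Pacheco \cite{HP}]
Fix $d\geq 1$ and $\eps>0$. Then $\abs{\Sh(A)}\ll_{q,d,\eps}H(A)^{1+\eps}$ as $A$ ranges over the $d$-dimensional abelian varieties over $\K$ for which $\Sh(A)$ is finite.
\end{theorem}

Griffon and de Wit \cite{GdW} gave pairwise non-isogenous elliptic curves attaining the exponent $1$. Azon \cite{Azon} showed, for $p\geq 7$, that it is also attained by the Jacobians $S_a$ of the genus $2$ curves
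\begin{equation}\label{eq:curve}
C_a:\ y^2=\big(x^3+\wp_a(t)\big)^2-4,\qquad \wp_a(t):=t^{q^a}-t,\quad a\geq 1,
\end{equation}
which come from a construction of Pries and Ulmer \cite{PU}. The purpose of this article is to give a simpler proof of Azon's theorem, in the following explicit form.

\begin{theorem}[= \ref{thm:main}]\label{thm:intro}
For every $a\geq 1$, the surface $S_a$ is non-isotrivial, $\Sh(S_a)$ is finite, $H(S_a)\geq q^{q^a+1}$, and
\[
H(S_a)^{1-300p/a}\leq\abs{\Sh(S_a)}\leq H(S_a)^{1+4/a}.
\]
In particular, for each $\eps>0$ there are $c'_\eps,c''_\eps>0$ such that $c'_\eps H(S_a)^{1-\eps}\leq\abs{\Sh(S_a)}\leq c''_\eps H(S_a)^{1+\eps}$ for all $a$.
\end{theorem}

This contains \cite[Theorems 1.2 and 7.1]{Azon}, for the same surfaces and with the same error term. (The mere existence of surfaces with $\abs{\Sh}=H^{1+o(1)}$ can be had by squaring the curves of \cite{GdW}. We do not use this.)

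As in \cite{GdW,Azon}, we pass from $\Sh(S_a)$ to the central value of the $L$-function through the Birch and Swinnerton-Dyer (BSD) formula. In \cite{Azon} the other terms of that formula are studied by means of minimal regular models, cluster pictures and the Namikawa--Ueno classification. Much less is needed, and Section~\ref{sec:arith} reads it off from \eqref{eq:curve} and one rescaling of that equation.

\begin{proposition}[= \ref{prop:finite} + \ref{prop:infinity} + \ref{prop:torsion}]
The product of the Tamagawa numbers of $S_a$ is at most $16$. The torsion subgroup of $S_a(\K)$ has order prime to $p$ and at most $q^3$.
\end{proposition}

The $L$-function is computed in \cite{Azon} from the cohomology of a resolved quotient of a product of curves. We count points instead, as Griffon \cite{Gri} and Griffon--de Wit \cite{GdW} do for elliptic curves. We also keep the two conjugate cubic Gauss sums together. This removes all case distinctions on $q \bmod 3$ and on $a$, and it puts the central value in a convenient form.

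\begin{theorem}[= \ref{thm:special}]
Let $\Pqa$ be the set of Frobenius orbits in $\Fqa^\times$. Then
\[
L(S_a,q^{-1})=q^{1-q^a}\prod_{o\in\Pqa}D(o)^2,
\]
where $D(o)\in\Z[\zeta_p]$ is the difference of a Kloosterman sum and a cubic sum, and $D(o)\equiv 1 \bmod (1-\zeta_p)$.
\end{theorem}

We use this congruence three times. First, it shows that the central value is non-zero, which implies BSD as in \cite{GdW}. Secondly, it determines the $p$-adic valuation of the central value. In \cite{GdW} this valuation and the height are used to control the $p$-part of $\Sh$. We argue in the opposite direction and obtain $H(S_a)\geq q^{q^a+1}$, so the height never has to be computed. Thirdly, it shows that $D(o)$ has non-zero norm. This replaces Stickelberger's theorem and the Diophantine estimates of \cite[\S5.3]{Azon}.

It remains to show that $D(o)$ is rarely small. The idea of combining a Liouville-type inequality with Katz's work on Kloosterman sums \cite{Katz} is due to Griffon \cite{Gri}. In \cite{Gri,GdW,Azon} it is carried out by applying effective equidistribution to smooth approximations of a singular function. We only need an upper bound for the number of Kloosterman sums in a short interval, which takes a few lines (Section~\ref{sec:distrib}). One integration then gives the following.

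\begin{theorem}[= \ref{thm:analytic}]
For every $a\geq 1$ we have $-400p\,q^a/a\leq\log L(S_a,q^{-1})\leq 5\,q^a/a$.
\end{theorem}

No result of \cite{Azon} enters the proof. We rely on general facts about N\'eron models of Jacobians, Weil's theorem on exponential sums, BSD in analytic rank $0$, and Katz's estimate, all of which are also used in \cite{Azon}. We do not recover the conductor or the exact height of $S_a$, which are computed there and are not needed for Theorem~\ref{thm:intro}.

\section{The arithmetic of the surfaces $S_a$}\label{sec:arith}

Fix $a\geq 1$, write $C=C_a$, $S=S_a$, $w=\wp_a(t)$, and let $k$ be an algebraic closure of $\Fq$. The curve $C$ has two $\K$-rational points $\infty_\pm$ at infinity, where $y/x^3=\pm1$. The function $z:=(x^3+w+y)/2$ has inverse $(x^3+w-y)/2$, so $C\setminus\{\infty_\pm\}$ is the affine curve
\begin{equation}\label{eq:affine}
z+z^{-1}=x^3+w,
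\end{equation}
and $\operatorname{div}(z)=3(\infty_--\infty_+)$.

Let $\mathcal S\to\mathbb P^1$ be the N\'eron model of $S$. The height $h(S)\in\Z$ is the degree of the pull-back of $\Omega^2_{\mathcal S/\mathbb P^1}$ along the zero section, and $H(S):=q^{h(S)}$. For a place $v$, let $\F_v$ be the residue field, $I_v$ the inertia group, and $c_v$ the number of $\F_v$-points of the component group of $\mathcal S_v$. Fix a prime $\ell\neq p$. By \cite[Lemma 2]{ST}, the rational Tate module satisfies
\begin{equation}\label{eq:ST}
V_\ell(S)^{I_v}=V_\ell(\mathcal S_v^0).
\end{equation}
The dimension of this space is twice the abelian rank of $\mathcal S^0_v$ plus its toric rank. The principal polarisation identifies $\Hun(S):=\Hun(S_{\K^{\mathrm{sep}}},\Q_\ell)$ with $V_\ell(S)(-1)$. For a finite extension $\F/\Fq$ and a point $\tau\in\mathbb P^1(\F)$ above $v$, let $A_\F(\tau)$ be the trace of $\mathrm{Fr}_v^{[\F:\F_v]}$ on $\Hun(S)^{I_v}$, where $\mathrm{Fr}_v$ is the geometric Frobenius.

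\subsection{The finite places}

\begin{proposition}\label{prop:finite}
We have $c_v=1$ for all $v\neq\infty$. For every finite extension $\F/\Fq$ and every $\tau\in\F$,
\[
A_\F(\tau)=\abs\F-1-\#\big\{(x,z)\in\F\times\F^\times : z+z^{-1}=x^3+\wp_a(\tau)\big\}.
\]
\end{proposition}

\begin{proof}
Let $\mathcal W$ be the double cover of $\mathbb P^1\times\mathbb A^1$ obtained by glueing \eqref{eq:curve} to the chart $y_1^2=(1+wx_1^3)^2-4x_1^6$, where $(x_1,y_1)=(1/x,y/x^3)$. It is flat and projective over the $t$-line. It is the union of the surface \eqref{eq:affine}, which is smooth because $\mathrm dw/\mathrm dt=-1$, and of the two sections $(x_1,y_1)=(0,\pm1)$, along which it is smooth too. Its fibres are geometrically integral, since $(x^3+c)^2-4$ is not a square in $k[x]$ for any $c\in k$.

For a regular, flat, projective model with geometrically integral fibres, the relative $\Pic^0$ is the N\'eron model of the Jacobian \cite[Theorem 9.5/1]{BLR}. Hence $\mathcal S_v=\Pic^0(\mathcal W_v)$ is connected for $v\neq\infty$. By \eqref{eq:ST} and Kummer theory, $\Hun(S)^{I_v}$ is the first cohomology group of the geometric fibre of $\mathcal W$ at $v$. The Lefschetz formula now gives $A_\F(\tau)=\abs\F+1-\#\mathcal W_\tau(\F)$, and $\mathcal W_\tau$ has two points at infinity.
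\end{proof}

\subsection{The place at infinity}

We use a bound of Lorenzini \cite[Theorem 2.4]{Lor}. Consider the Jacobian of a curve with a rational point, over a complete discretely valued field with algebraically closed residue field. If its reduction has toric rank $0$ and unipotent rank $r$, then its component group has order at most $2^{2r}$.

\begin{proposition}\label{prop:infinity}
The surface $S$ is non-isotrivial, $\Hun(S)^{I_\infty}=0$, and $c_\infty\leq16$.
\end{proposition}

\begin{proof}
Let $K_0:=k(\!(1/t)\!)$ and $K_1:=K_0(u)$, where $u^3=1/w$. The valuation $q^a$ of $1/w$ is prime to $3$, so $K_1/K_0$ is cyclic of degree $3$. In the coordinates $X=ux$, $Y=u^3y$, the curve $C$ becomes
\[
Y^2=(X^3+1)^2-4u^6.
\]
This defines a semistable model over the integers of $K_1$. Its special fibre consists of the two rational curves $Y=\pm(X^3+1)$, which cross transversally at the three points where $X^3=-1$. Its dual graph $\Gamma$ thus has two vertices joined by three edges. By \cite[Example 9.2/8 and Corollary 9.7/2]{BLR}, the identity component of the reduction of $S_{K_1}$ is the two-dimensional torus $\Hun(\Gamma,\Z)\otimes\mathbb G_m$. Toric reduction persists under finite extensions, whereas constant abelian varieties have good reduction. So $S$ is non-isotrivial.

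By \eqref{eq:ST} over $K_1$, the part of $\Hun(S)$ fixed by the inertia group of $K_1$ is $\Hun(\Gamma,\Q_\ell)$, and $\operatorname{Gal}(K_1/K_0)$ acts on it through its action on the model. A generator acts by $(u,X,Y)\mapsto(\zeta u,\zeta X,Y)$, with $\zeta$ a primitive cube root of unity. It fixes both vertices of $\Gamma$ and permutes the edges cyclically. The quotient graph is a segment, so $\Hun(\Gamma,\Q_\ell)$ has no non-zero invariant. Hence $\Hun(S)^{I_\infty}=0$. By \eqref{eq:ST}, $\mathcal S^0_\infty$ is unipotent of dimension $2$, and Lorenzini's bound gives $c_\infty\leq2^4$.
\end{proof}

\subsection{Torsion}

\begin{proposition}\label{prop:torsion}
The order of $S(\K)_{\mathrm{tor}}$ is prime to $p$ and at most $q^3$.
\end{proposition}

\begin{proof}
View $C$ as a curve over $k(w)$. The coordinate ring of \eqref{eq:affine} over $k(w)$ is a localisation of the factorial ring $k[x,z^{\pm1}]$, so its Picard group is trivial. Therefore $S(k(w))=\Pic^0(C_{k(w)})$ is generated by $\infty_--\infty_+$, and is killed by $3$.

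The extension $k(t)/k(w)$ is Galois, and its group $(\Fqa,+)$ is a $p$-group. If the finite $p$-group $S(k(t))[p]$ were non-zero, it would contain a non-zero fixed point, that is, a point of order $p$ in $S(k(w))$. So $S(\K)$ has no $p$-torsion.

Finally, the fibre $y^2=x^6-4$ at $t=0$ is smooth. Prime-to-$p$ torsion injects into the group of $\Fq$-points of its Jacobian, whose order is at most $(1+\sqrt q)^4\leq q^3$ because $q\geq5$.
\end{proof}

\section{Character sums}\label{sec:sums}

Let $\zeta_p:=e^{2\pi i/p}$. For a finite field $\F$ of characteristic $p$, put $\psi_\F(x):=\zeta_p^{\Tr_{\F/\F_p}(x)}$. For $\alpha\in\F^\times$ define
\[
\G_\F(\alpha):=-\sum_{x\in\F}\psi_\F(\alpha x^3),\qquad
\Kl_\F(\alpha):=-\sum_{z\in\F^\times}\psi_\F(z+\alpha/z),\qquad
D_\F(\alpha):=\Kl_\F(\alpha^2)-\G_\F(\alpha).
\]
Changes of variable show that these numbers are real, that they are unchanged by $\alpha\mapsto\alpha^p$, and that
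\[
\Kl_\F(\alpha^2)=-\sum_{z\in\F^\times}\psi_\F\big(\alpha(z+z^{-1})\big).
\]
Moreover $\G_\F(\alpha)$ depends only on the class of $\alpha$ modulo cubes, so $\G_\F$ takes at most three values.

\begin{lemma}\label{lem:angles}
For $\alpha\in\F^\times$ there are unique angles $\phi,\theta\in[0,\pi]$ such that, for every extension $\F'/\F$ of finite degree $m$,
\[
\G_{\F'}(\alpha)=2\abs\F^{m/2}\cos(m\phi),\qquad \Kl_{\F'}(\alpha^2)=2\abs\F^{m/2}\cos(m\theta).
\]
\end{lemma}

\begin{proof}
By Weil's theorem \cite[Theorems 5.36, 5.37, 5.43, 5.44]{LN}, each of the two sums has the form $\omega_1^m+\omega_2^m$ with $\abs{\omega_1}=\abs{\omega_2}=\abs\F^{1/2}$, and $\omega_1\omega_2=\abs\F$ for the Kloosterman sum. It remains to check this last relation for the cubic sum. Let $\F'/\F$ be quadratic, with conjugation $x\mapsto\bar x$. Then
\[
2\omega_1\omega_2=\G_\F(\alpha)^2-\G_{\F'}(\alpha)=\sum_{x_1,x_2\in\F}\psi_\F\big(\alpha(x_1^3+x_2^3)\big)+\sum_{x\in\F'}\psi_\F\big(\alpha(x^3+\bar x^3)\big).
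\]
The pairs $(x_1,x_2)$ and $(x,\bar x)$ list the roots of each polynomial $X^2-e_1X+e_2\in\F[X]$ exactly twice. Hence $\omega_1\omega_2=\sum_{e_1,e_2}\psi_\F(\alpha(e_1^3-3e_1e_2))=\abs\F$.
\end{proof}

\begin{lemma}\label{lem:D}
For $\alpha\in\F^\times$ we have $D_\F(\alpha)\equiv1\bmod(1-\zeta_p)$ in $\Z[\zeta_p]$, and
\[
\big(4\abs\F^{1/2}\big)^{-(p-2)}\leq\abs{D_\F(\alpha)}\leq4\abs\F^{1/2}.
\]
\end{lemma}

\begin{proof}
Every value of $\psi_\F$ is $1$ modulo $1-\zeta_p$, so $D_\F(\alpha)\equiv-(\abs\F-1)+\abs\F=1$. The upper bound follows from Lemma~\ref{lem:angles}. The norm of $D_\F(\alpha)$ is $\prod_{c\in\F_p^\times}D_\F(c\alpha)$, and it is a non-zero integer by the congruence. Applying the upper bound to the $p-2$ factors with $c\neq1$ gives the lower bound.
\end{proof}

Let $\Pqa$ be the set of orbits of $\alpha\mapsto\alpha^q$ on $\Fqa^\times$. An element $\alpha$ of an orbit $o$ generates the field $\F_o$ with $q^{\abs o}$ elements. We write $D(o):=D_{\F_o}(\alpha)$, and $\phi_o,\theta_o$ for the angles attached to $(\F_o,\alpha)$. They do not depend on the choice of $\alpha\in o$, and
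\begin{equation}\label{eq:Do}
D(o)=q^{\abs o/2}\,(2\cos\theta_o-2\cos\phi_o).
\end{equation}

\section{The $L$-function and its central value}\label{sec:L}

\subsection{Computation of $L(S,T)$}

By definition $L(S,T)=\prod_v\det\big(1-\mathrm{Fr}_vT^{\deg v}\mid\Hun(S)^{I_v}\big)^{-1}$, that is,
\begin{equation}\label{eq:logL}
\log L(S,T)=\sum_{n\geq1}\frac{T^n}{n}\sum_{\tau\in\mathbb P^1(\F_{q^n})}A_{\F_{q^n}}(\tau).
\end{equation}

\begin{theorem}\label{thm:L}
With the inner product taken over the four choices of signs,
\[
L(S,T)=\prod_{o\in\Pqa}\ \prod_{\pm,\pm}\Big(1-e^{i(\pm\phi_o\pm\theta_o)}(qT)^{\abs o}\Big)\in\Q[T].
\]
\end{theorem}

\begin{proof}
Let $\F=\F_{q^n}$. The additive map $\wp_a:\F\to\F$ has kernel $B:=\F\cap\Fqa$. For $\alpha\in B$ we have $\psi_\F(\alpha\tau^{q^a})=\psi_\F((\alpha\tau)^{q^a})=\psi_\F(\alpha\tau)$. So the image of $\wp_a$ is orthogonal to $B$ under $(\alpha,c)\mapsto\psi_\F(\alpha c)$, and by counting it is the whole orthogonal of $B$. Consequently
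\[
\#\{\tau\in\F:\wp_a(\tau)=c\}=\sum_{\alpha\in B}\psi_\F(\alpha c)\qquad(c\in\F).
\]
Propositions~\ref{prop:finite} and~\ref{prop:infinity} now give
\[
\sum_{\tau\in\mathbb P^1(\F)}A_\F(\tau)=\abs\F(\abs\F-1)-\sum_{\alpha\in B}\sum_{x,z}\psi_\F\big(\alpha(z+z^{-1}-x^3)\big)=-\sum_{\alpha\in B\setminus\{0\}}\G_\F(\alpha)\,\Kl_\F(\alpha^2).
\]
An orbit $o\in\Pqa$ lies in $B$ exactly when $n=m\abs o$ for some $m\geq1$. By Lemma~\ref{lem:angles}, its total contribution to \eqref{eq:logL} is
\[
-\sum_{m\geq1}\frac{(qT)^{m\abs o}}{m}\,4\cos(m\phi_o)\cos(m\theta_o)=\sum_{\pm,\pm}\log\Big(1-e^{i(\pm\phi_o\pm\theta_o)}(qT)^{\abs o}\Big).
\]
This proves the formula. The coefficients are rational because the $A_\F(\tau)$ are integers.
\end{proof}

\begin{theorem}\label{thm:special}
The number $N_a:=\prod_{o\in\Pqa}D(o)^2$ is a positive integer congruent to $1$ modulo $p$, and
\begin{equation}\label{eq:special}
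L(S,q^{-1})=\prod_{o\in\Pqa}\frac{D(o)^2}{q^{\abs o}}=q^{1-q^a}N_a.
\end{equation}
\end{theorem}

\begin{proof}
For real $\phi,\theta$ we have
\[
\prod_{\pm,\pm}\big(1-e^{i(\pm\phi\pm\theta)}\big)=16\sin^2\frac{\phi+\theta}2\,\sin^2\frac{\phi-\theta}2=(2\cos\theta-2\cos\phi)^2.
\]
Together with Theorem~\ref{thm:L}, \eqref{eq:Do} and $\sum_o\abs o=q^a-1$, this gives \eqref{eq:special}. In particular $N_a$ is rational. It is also a product of squares of real algebraic integers, each congruent to $1$ modulo $1-\zeta_p$ by Lemma~\ref{lem:D}. The claim follows.
\end{proof}

\subsection{The BSD formula and the height}

For a Jacobian over $\K$, the Mordell--Weil rank is at most the order of vanishing of the $L$-function at $T=q^{-1}$. When they are equal, $\Sh$ is finite and the BSD formula holds (Tate, Milne, Kato--Trihan; see \cite{Tate,KT} and \cite[Theorem 6.3.1]{Ulmer}). In analytic rank $0$, with the normalisation of \cite{HP}, this reads as follows.

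\begin{theorem}\label{thm:BSD}
Let $J/\K$ be a Jacobian of dimension $g$ whose $L$-function is regular and non-zero at $T=q^{-1}$. Then $J(\K)$ and $\Sh(J)$ are finite, and
\[
L(J,q^{-1})=\frac{\abs{\Sh(J)}}{H(J)}\cdot\frac{q^g\prod_vc_v(J)}{\abs{J(\K)}^2}.
\]
\end{theorem}

\begin{corollary}\label{cor:BSD}
The groups $S(\K)$ and $\Sh(S)$ are finite, $h(S)\geq q^a+1$, and
\begin{equation}\label{eq:compare}
q^{-4}L(S,q^{-1})\leq\frac{\abs{\Sh(S)}}{H(S)}\leq q^4L(S,q^{-1}).
\end{equation}
\end{corollary}

\begin{proof}
Theorem~\ref{thm:BSD} applies to $S$ by Theorem~\ref{thm:special}. Section~\ref{sec:arith} gives $1\leq\prod_vc_v=c_\infty\leq q^2$ and $1\leq\abs{S(\K)}\leq q^3$, whence \eqref{eq:compare}. By \eqref{eq:special}, the BSD formula can also be written
\[
N_a\,\abs{S(\K)}^2=\abs{\Sh(S)}\,c_\infty\,q^{\,q^a+1-h(S)}.
\]
The left-hand side is an integer prime to $p$, by Theorem~\ref{thm:special} and Proposition~\ref{prop:torsion}. So the exponent of $q$ cannot be positive.
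\end{proof}

\section{Distribution of Kloosterman sums}\label{sec:distrib}

In this section $\F$ is a finite field of characteristic $p$ with $Q$ elements. For $b\in\F^\times$, put $\kappa_b:=Q^{-1/2}\Kl_\F(b)$. This lies in $[-2,2]$ by Weil's theorem. Let $U_n$ be the Chebyshev polynomials, given by $U_n(\cos\theta)=\sin((n+1)\theta)/\sin\theta$.

\begin{theorem}[Katz {\cite[Theorem 13.5.3 and Example 13.6]{Katz}}]\label{thm:Katz}
For every $n\geq1$,
\[
\Big\lvert\sum_{b\in\F^\times}U_n(\kappa_b/2)\Big\rvert\leq\frac{n+1}2\,Q^{1/2}.
\]
\end{theorem}

Up to the constant, the next lemma is a one-sided form of Niederreiter's discrepancy bound \cite{Nie}. We prove it directly by bounding a Stieltjes transform, a standard way of counting eigenvalues in short intervals in random matrix theory (see for instance \cite{ESY}).

\begin{lemma}\label{lem:short}
For all $s\in\R$ and $\delta>0$,
\[
\#\{b\in\F^\times:\abs{\kappa_b-s}\leq\delta\}\leq10\,Q\,(\delta+Q^{-1/4}).
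\]
\end{lemma}

\begin{proof}
Put $\eta:=\delta+Q^{-1/4}$. Since $s+i\eta$ is not real, we can write $s+i\eta=\xi+\xi^{-1}$ with $r:=\abs\xi<1$. Taking imaginary parts gives $\eta\leq r^{-1}-r\leq2(1-r)/r$, so $r/(1-r)\leq2/\eta\leq2Q^{1/4}$. The generating series of the $U_n$ is
\[
\frac1{s+i\eta-\kappa_b}=\frac{\xi}{1-\kappa_b\xi+\xi^2}=\sum_{n\geq0}U_n(\kappa_b/2)\,\xi^{n+1}.
\]
Sum over $b$ and apply Theorem~\ref{thm:Katz}, noting that $(n+1)/2\leq n$ for $n\geq1$:
\[
\sum_b\frac{\eta}{(s-\kappa_b)^2+\eta^2}\leq\Big\lvert\sum_b\frac1{s+i\eta-\kappa_b}\Big\rvert\leq Q+Q^{1/2}\sum_{n\geq1}nr^{n+1}=Q+Q^{1/2}\Big(\frac r{1-r}\Big)^2\leq5Q.
\]
The terms on the left are positive, and those with $\abs{\kappa_b-s}\leq\eta$ are at least $1/(2\eta)$.
\end{proof}

\section{Estimates on the central value}\label{sec:analytic}

The goal of this section is the following estimate.

\begin{theorem}\label{thm:analytic}
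For every $a\geq1$,
\[
-400p\,\frac{q^a}a\leq\log L(S_a,q^{-1})\leq5\,\frac{q^a}a.
\]
\end{theorem}

We first work over a single finite field $\F$ of characteristic $p$ with $Q$ elements. For $\alpha\in\F^\times$ put
\[
\lambda_\F(\alpha):=\log\frac{4Q^{1/2}}{\abs{D_\F(\alpha)}}.
\]
Lemma~\ref{lem:D} says that $0\leq\lambda_\F(\alpha)\leq M$, where $M:=(p-1)\log(4Q^{1/2})$.

\begin{proposition}\label{prop:mean}
We have $\sum_{\alpha\in\F^\times}\lambda_\F(\alpha)\leq120\,p\,Q$.
\end{proposition}

\begin{proof}
If $\lambda_\F(\alpha)\geq x$, then $\kappa_{\alpha^2}$ is within $4e^{-x}$ of one of the at most three values of $Q^{-1/2}\G_\F$. The map $\alpha\mapsto\alpha^2$ is two-to-one, so by Lemma~\ref{lem:short} there are at most $60Q(4e^{-x}+Q^{-1/4})$ such $\alpha$. Therefore
\[
\sum_\alpha\lambda_\F(\alpha)=\int_0^M\#\{\alpha:\lambda_\F(\alpha)\geq x\}\,\mathrm dx\leq60\,Q\,\big(4+MQ^{-1/4}\big).
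\]
Since $y^{-1}\log(4y^2)\leq4/e<3/2$ for all $y>0$, the last bracket is at most $4+\frac32(p-1)\leq2p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
An orbit of size $d$ consists of $d$ elements of $\F_{q^d}^\times$. So \eqref{eq:special} gives
\[
\log L(S_a,q^{-1})=\sum_{d\mid a}\frac2d\sum_{\alpha\,:\,\Fq(\alpha)=\F_{q^d},\ \alpha\neq0}\big(\log4-\lambda_{\F_{q^d}}(\alpha)\big).
\]
As $\lambda_{\F_{q^d}}$ is non-negative on all of $\F_{q^d}^\times$, Proposition~\ref{prop:mean} shows that the inner sum lies between $-120p\,q^d$ and $q^d\log4$. Finally $\sum_{d\leq a}q^d/d\leq\frac53\,q^a/a$, because the ratio of each term to the next is at most $2/q\leq2/5$.
\end{proof}

\section{The order of $\Sh(S_a)$ and the Brauer--Siegel ratio}

We can now prove Theorem~\ref{thm:intro}.

\begin{theorem}\label{thm:main}
For every $a\geq1$, the surface $S_a$ is non-isotrivial, $\Sh(S_a)$ is finite, $H(S_a)\geq q^{q^a+1}$, and
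\[
1-\frac{300p}a\leq\frac{\log\abs{\Sh(S_a)}}{\log H(S_a)}\leq1+\frac4a.
\]
\end{theorem}

\begin{proof}
The first three assertions are in Proposition~\ref{prop:infinity} and Corollary~\ref{cor:BSD}. They give $\log H(S_a)>q^a\log q>\frac85q^a$. By \eqref{eq:compare},
\[
\abs{\frac{\log\abs{\Sh(S_a)}}{\log H(S_a)}-1-\frac{\log L(S_a,q^{-1})}{\log H(S_a)}}\leq\frac4{q^a}\leq\frac4{5a}.
\]
By Theorem~\ref{thm:analytic}, the quotient $\log L(S_a,q^{-1})/\log H(S_a)$ lies between $-250p/a$ and $25/(8a)$. The result follows.
\end{proof}

Given $\eps>0$, we thus have $H(S_a)^{1-\eps}\leq\abs{\Sh(S_a)}\leq H(S_a)^{1+\eps}$ as soon as $a\geq300p/\eps$. The finitely many other values of $a$ are absorbed into the constants $c'_\eps$ and $c''_\eps$ of Theorem~\ref{thm:intro}.

Since $S_a(\K)$ is finite, its regulator is $1$. The quotient in Theorem~\ref{thm:main} is therefore the Brauer--Siegel ratio $\mathfrak{Bs}(S_a)$ of \cite{HP}, and we also recover \cite[Corollary 7.2]{Azon}.

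\begin{corollary}
We have $\mathfrak{Bs}(S_a)=1+O(p/a)$, with an absolute implied constant.
\end{corollary}

\begin{thebibliography}{GdW21}

\bibitem[Azo24]{Azon} M. Azon, \emph{Abelian surfaces over $\Fq(t)$ with large Tate--Shafarevich groups}, arXiv:2407.11679 (2024).

\bibitem[BLR90]{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron models}, Ergeb. Math. Grenzgeb. (3) 21, Springer, 1990.

\bibitem[ESY09]{ESY} L. Erd\H{o}s, B. Schlein and H.-T. Yau, \emph{Local semicircle law and complete delocalization for Wigner random matrices}, Comm. Math. Phys. 287 (2009), 641--655.

\bibitem[GS95]{GS} D. Goldfeld and L. Szpiro, \emph{Bounds for the order of the Tate--Shafarevich group}, Compositio Math. 97 (1995), 71--87.

\bibitem[Gri19]{Gri} R. Griffon, \emph{Bounds on special values of $L$-functions of elliptic curves in an Artin--Schreier family}, Eur. J. Math. 5 (2019); arXiv:1801.08492.

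\bibitem[GdW21]{GdW} R. Griffon and G. de Wit, \emph{Elliptic curves with large Tate--Shafarevich groups over $\Fq(t)$}, Contemp. Math. 770 (2021); arXiv:1907.13038.

\bibitem[HP16]{HP} M. Hindry and A. Pacheco, \emph{An analogue of the Brauer--Siegel theorem for abelian varieties in positive characteristic}, Mosc. Math. J. 16 (2016), 45--93.

\bibitem[KT03]{KT} K. Kato and F. Trihan, \emph{On the conjectures of Birch and Swinnerton-Dyer in characteristic $p>0$}, Invent. Math. 153 (2003), 537--592.

\bibitem[Kat88]{Katz} N. M. Katz, \emph{Gauss sums, Kloosterman sums, and monodromy groups}, Ann. of Math. Stud. 116, Princeton Univ. Press, 1988.

\bibitem[LN97]{LN} R. Lidl and H. Niederreiter, \emph{Finite fields}, 2nd ed., Cambridge Univ. Press, 1997.

\bibitem[Lor90]{Lor} D. Lorenzini, \emph{Groups of components of N\'eron models of Jacobians}, Compositio Math. 73 (1990), 145--160.

\bibitem[Nie91]{Nie} H. Niederreiter, \emph{The distribution of values of Kloosterman sums}, Arch. Math. 56 (1991), 270--277.

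\bibitem[PU16]{PU} R. Pries and D. Ulmer, \emph{Arithmetic of abelian varieties in Artin--Schreier extensions}, Trans. Amer. Math. Soc. 368 (2016), 8553--8595.

\bibitem[Raj97]{Rajan} C. S. Rajan, \emph{On the size of the Shafarevich--Tate group of elliptic curves over function fields}, Compositio Math. 105 (1997), 29--41.

\bibitem[ST68]{ST} J.-P. Serre and J. Tate, \emph{Good reduction of abelian varieties}, Ann. of Math. 88 (1968), 492--517.

\bibitem[Tat66]{Tate} J. Tate, \emph{On the conjectures of Birch and Swinnerton-Dyer and a geometric analog}, S\'eminaire Bourbaki, Exp. 306 (1966).

\bibitem[Ulm14]{Ulmer} D. Ulmer, \emph{Curves and Jacobians over function fields}, in: Arithmetic geometry over global function fields, Birkh\"auser, 2014.

\end{thebibliography}

\end{document}
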